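\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\ep}{\epsilon}
\newcommand{\z}[1]{\zeta_{#1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\nn}{\nonumber}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Abelian contributions to soft-virtual cross sections\\[0.3cm]
at N$^4$LO and beyond}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\large\bf Abstract}\end{center}
\begin{quote}
The soft-virtual cross section for the hadroproduction of a colourless system is known through N$^3$LO. At N$^4$LO one universal ingredient is missing, the constant term of the four-loop threshold soft function. We express the abelian part of this constant, at any order, through the $d$-dimensional vacuum polarization. We obtain the terms $C_RC_Fn_f^{\,n-2}$ for every loop order $n$ and evaluate them at four and five loops. For the four-loop structure $C_RC_F^2n_f$ we determine all terms that contain even zeta values. We also give the abelian transverse-momentum dependence of the four-loop soft function, the $C_RC_Fn_f^2$ term of the four-loop constant for $q_T$ resummation, and the $C_RC_Fn_f^3$ terms of the five-loop soft and rapidity anomalous dimensions. The structures that contain $C_A$ or quartic Casimirs are not computed.
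\end{quote}

\section{Introduction}

Higgs boson and lepton pair production are now predicted at N$^3$LO in QCD, and work on the next order has begun. At each of the last two orders the soft-virtual approximation preceded the full result. It collects the terms that are singular when the partonic energy approaches the mass $Q$ of the produced system.

De Florian and Mazzitelli \cite{dFM} gave these terms at NNLO in a form valid for any colourless final state. The process enters only through the finite parts of its virtual amplitudes. The N$^3$LO soft-virtual terms were obtained in \cite{N3LO,LMSZ}, and the universal formula was extended to that order in \cite{Catani14}.

At N$^4$LO the quark and gluon form factors \cite{FF4} and the coefficients of all plus distributions \cite{DMVogt,DMV,MV26} are available. The coefficient of $\delta(1-z)$ is not, because it contains the constant term $c_4$ of the four-loop threshold soft function. A direct calculation, organized by the number of emitted partons, is under way; the contribution of the squared one-loop double-emission amplitudes has just been completed \cite{Banik}. To our knowledge, the only colour structure of $c_4$ determined so far is the one with the highest power of the number of flavours $n_f$. It follows from the bubble-chain calculations of \cite{BB}; see also \cite{FG,CdFDGM}.

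In this paper we go beyond that term. We compute the contribution $C_RC_Fn_f^{\,n-2}$ to the $n$-loop constant for all $n$, where $C_R$ is the Casimir of the incoming partons. The explicit N$^4$LO and N$^5$LO values are Eqs.~(\ref{c4}) and (\ref{c5}). With the known form factors, the first of them fixes the $C_F^2n_f^2$ term of the N$^4$LO soft-virtual Drell-Yan cross section and the $C_AC_Fn_f^2$ term for Higgs production. For the remaining abelian structure, $C_RC_F^2n_f$, we find six of the eleven coefficients of $c_4$.

The method is not new. Abelian corrections to Wilson lines reduce to the exchange of one dressed gluon, and this was used in \cite{GHKM,Grozin} for the cusp anomalous dimension and the static potential. We apply it to the finite part of a cross section, which probes the vacuum polarization two orders deeper in the dimensional regulator than the cusp anomalous dimension does.

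Section \ref{xs} sets the notation and carries out the reduction to a dressed gluon. Section \ref{all} derives the all-order formulae. Sections \ref{n4lo} and \ref{n5lo} contain the results at N$^4$LO and N$^5$LO and their checks. Section \ref{zspace} treats $z$ space and the transverse-momentum dependence, and section \ref{resum} the resummation coefficient. We conclude in section \ref{conc}.

\section{QCD cross sections}\label{xs}

We study $h_1+h_2\to F+X$, where $F$ is colourless and has invariant mass $Q$. Let $G(z)$, with $z=Q^2/s$, be the coefficient function of the Born channel, normalized as in \cite{dFM}. We use $a_s=\alpha_S(\mu^2)/4\pi$, $\mu_R=\mu_F=\mu$, $T_F=1/2$ and $d=4-2\ep$. The Mellin moments of $G$ factorize at large $N$ \cite{SCT,KM},
\begin{equation}\label{fact}
G_N=\cH(a_s,Q^2/\mu^2)\;S(a_s,L)+{\cal O}(1/N),\qquad
L=\ln\frac{\mu^2\bar N^2}{Q^2},\qquad \bar N=Ne^{\gamma_E}.
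\end{equation}
The hard function $\cH$ is the squared virtual amplitude, with its infrared poles subtracted in the $\overline{\rm MS}$ scheme, divided by the Born term. The soft function $S$ depends only on the colour representation $R$ of the incoming partons, with $C_R=C_F$ for $q\bar q$ and $C_R=C_A$ for $gg$. In the conventions of \cite{LZ},
\begin{equation}\label{rg}
\frac{d\ln S}{d\ln\mu^2}=\Gamma(a_s)\,L-\gamma^s(a_s),\qquad
\ln S\big|_{L=0}=c(a_s)=\sum_{n\ge1}c_n\,a_s^n .
\end{equation}
For all perturbative series the subscript will be the number of loops.

The constant $c_4$ has nine colour structures. Two are quartic Casimirs. The other seven are $C_R$ times
\begin{equation}
C_A^3,\quad C_A^2n_f,\quad C_AC_Fn_f,\quad C_An_f^2,\qquad
C_F^2n_f,\quad C_Fn_f^2,\quad n_f^3 .
\end{equation}
We treat all invariants as independent. A term is called \emph{abelian} if it has the form $C_RC_F^{\,k}n_f^{\,l}$, as the last three do.

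It costs nothing to keep the full momentum $k$ of the radiation. Let $Y_n$ and $Y_{\bar n}$ be Wilson lines along the incoming partons, with $k^2=k^+k^--k_T^2$. The fully differential soft function \cite{LMP,LZ} is
\begin{equation}\label{Sdef}
S_{\rm bare}=\frac1{d_R}\sum_X\big|\langle X|{\rm T}[Y_{\bar n}^\dagger Y_n]|0\rangle\big|^2
\exp\Big(-\frac{N_1k^++N_2k^-}{Q}+i\,\vec k_T\cdot\vec b_T\Big),
\end{equation}
where colours are summed and $d_R$ is the dimension of $R$. It depends on
\begin{equation}
\nu^2=\frac{Q^2}{\bar N_1\bar N_2},\qquad \chi=-\frac{b_T^2Q^2}{4N_1N_2},
\end{equation}
and obeys Eq.~(\ref{rg}) with $L=\ln(\mu^2/\nu^2)$. The function in Eq.~(\ref{fact}) is the case $N_1=N_2=N$, $\chi=0$.

\subsection{Reduction to a dressed gluon}

By non-abelian exponentiation \cite{exp}, $\ln S$ is a sum of webs. Its abelian terms survive when the structure constants are set to zero, so they can be computed with commuting generators. The Wilson lines are then ordinary exponentials of the gauge field. Hence $\ln S$ is a sum of connected $m$-gluon correlators integrated along the lines.

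The correlators with odd $m$ vanish by charge conjugation. Those with $m\ge4$ contain a quark loop with at least four dressed gluons leading to other loops or to the Wilson lines. Such a loop carries a symmetrized trace of rank four or more, so it is not abelian in our sense. Only $m=2$ remains.

The two-point function is given by the abelian part $\Pi$ of the vacuum polarization. This is the QED result without light-by-light subdiagrams, with a factor $C_F$ for each internal photon and $T_Fn_f$ for each fermion loop. Write the bare coupling as $g_0^2=16\pi^2a_0\,(e^{\gamma_E}/4\pi)^\ep$. For Euclidean momentum $q$ we define the invariant charge
\begin{equation}\label{charge}
\alpha(q^2)=\frac{a_0\,q^{-2\ep}}{1-\Pi(q^2)}=\sum_{j\ge1}d_j(\ep)\,\big(a_0\,q^{-2\ep}\big)^j,\qquad d_1=1 .
\end{equation}
By the Ward identity it is finite when expressed through $a_s$. From now on all quantities are restricted to their abelian parts. In particular $da_s/d\ln\mu^2=-a_s(\ep+\beta)$, with
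\begin{equation}\label{beta}
\beta=\beta_0\,a_s-2C_Fn_f\,a_s^2+\big(C_F^2n_f+\tfrac{11}{9}C_Fn_f^2\big)a_s^3+\dots,\qquad \beta_0=-\tfrac23n_f .
\end{equation}

\section{All-order formulae}\label{all}

\subsection{Phase-space integration}

The longitudinal part of the propagator decouples from the conserved eikonal current. Exchanges on one side of the cut are scaleless, and exchanges between parallel lines vanish. We are left with the emission of a gluon of mass $m$, weighted by the spectral density of the propagator.

For the $j$-th term of Eq.~(\ref{charge}) put $u=j\ep$. The propagator is $(q^2)^{-1-u+\ep}$, with spectral density
\begin{equation}
\rho(m^2)=\frac{(m^2)^{-1-u+\ep}}{\Gamma(\ep-u)\,\Gamma(1+u-\ep)} .
\end{equation}
For $j=1$ this is understood as $\delta(m^2)$. The contribution to $\ln S_{\rm bare}$ is
\begin{equation}
g_0^2\,C_R\,d_j\,a_0^{j-1}\int\frac{d^dk}{(2\pi)^{d-1}}\,\theta(k^0)\,\theta(k^2)\,\rho(k^2)\,\frac{4}{k^+k^-}\,
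e^{-(N_1k^++N_2k^-)/Q+i\vec k_T\cdot\vec b_T},
\end{equation}
which converges for $\ep<0$. After expanding in $b_T$, the transverse integral is a sum of beta functions,
\begin{equation}
\int d^{d-2}k_T\,\theta(k^2)\rho(k^2)\,e^{i\vec k_T\cdot\vec b_T}
=\frac{\pi^{1-\ep}}{\Gamma(1+u-\ep)}\sum_{p\ge0}\frac{(-b_T^2/4)^p\,(k^+k^-)^{p-u}}{p!\;\Gamma(1-u+p)} .
\end{equation}
The integrals over $k^\pm$ then give $\Gamma^2(p-u)\,(N_1N_2/Q^2)^{u-p}$. Summing over $p$ and $j$ we obtain, exactly in $\ep$,
\begin{equation}\label{bare}
\ln S_{\rm bare}=4C_R\sum_{j\ge1}d_j(\ep)\Big(\frac{a_0}{\nu^{2\ep}}\Big)^{j}\,
\frac{K(\ep,u)}{u^2}\;{}_2F_1(-u,-u;1-u;\chi)\,\bigg|_{u=j\ep},
\end{equation}
where
\begin{equation}
K(\ep,u)=\frac{e^{\gamma_E(\ep-2u)}\,\Gamma(1-u)}{\Gamma(1+u-\ep)}
=\exp\sum_{k\ge2}\frac{\z k}{k}\big[u^k-(\ep-u)^k\big].
\end{equation}

The $\overline{\rm MS}$ counterterm of $\ln S$ consists of pure poles. Therefore $c(a_s)$ is the $\ep^0$ term of Eq.~(\ref{bare}) at $\chi=0$ and $\mu=\nu$, once $a_0$ is expressed through $a_s$. A derivative with respect to $L$ at fixed $a_s$ inserts a factor $u$ in the sum. With $\cD=a_s\,\beta\,\partial/\partial a_s$, Eq.~(\ref{rg}) gives
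\begin{equation}\label{gs}
\gamma^s=\gamma^r+\cD c,\qquad \gamma^r\equiv-\frac{\partial\ln S}{\partial L}\bigg|_{L=0,\,\chi=0}.
\end{equation}
We show in section \ref{zspace} that $\gamma^r$ is the rapidity anomalous dimension.

\subsection{The vacuum polarization at large $n_f$}

Let $b=\beta_0a_s$ and $\kappa=C_F/\beta_0$. To first order in $\kappa$ the vacuum polarization is known to all loops \cite{PMP,Broad93}. In the form of \cite{Grozin},
\begin{equation}\label{Pi}
\Pi=y+3\ep\kappa\sum_{l\ge2}\frac{F(\ep,l\ep)}{l}\,y^l,\qquad y=\beta_0\,a_0\,q^{-2\ep}\,\frac{D}{\ep},
\end{equation}
with
\begin{equation}
D=R\,g,\qquad R=\frac{1-\ep}{(1-2\ep)(1-\frac23\ep)},\qquad
g=\frac{e^{\gamma_E\ep}\,\Gamma(1+\ep)\,\Gamma^2(1-\ep)}{\Gamma(1-2\ep)} .
\end{equation}
It is convenient to work with $\varphi_l=e^{\z2\ep^2}D^2F(\ep,l\ep)$. With $u=l\ep$, Eq.~(4.3) of \cite{Grozin} reads
\begin{align}
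\varphi_l&=\frac{2(1-\ep)}{(3-2\ep)(1-u)(2-u)}
\bigg[\frac{2\,q_2\,\Omega}{(1-u)(2-u)(1-u-\ep)(2-u-\ep)}-\frac{u\,q_1\,J}{1-2\ep}\bigg],\label{phi}\\
q_1&=2-3\ep-\ep^2+\ep(2+\ep)u-\ep u^2,\nn\\
q_2&=2(1+\ep)(3-2\ep)-(4+11\ep-7\ep^2)u+\ep(8-3\ep)u^2-\ep u^3,\nn\\
\Omega&=e^{2\gamma_E\ep+\z2\ep^2}\,\frac{\Gamma^2(1-\ep)\,\Gamma(1+u)\,\Gamma(1-u+\ep)}{\Gamma(1-u-\ep)\,\Gamma(1+u-2\ep)} .\nn
\end{align}
Here $J=(1-2\ep)\,e^{2\gamma_E\ep+\z2\ep^2}I$. The integral $I$ is the massless two-loop kite at unit Euclidean momentum, with measure $d^dk_1d^dk_2/\pi^d$, unit outer indices and central index $1+u-2\ep$. Its expansion is known \cite{Kazakov}. With $t=(l-2)(l+1)$ and $v=l(l-1)$,
\begin{align}
J={}&6\z3+9\z4\,\ep+(42+15t)\z5\,\ep^2+\big[(90+\tfrac{75}{2}t)\z6-(46+15t)\z3^2\big]\ep^3\nn\\
&+\big[(294+\tfrac{741}{4}t+\tfrac{189}{8}t^2)\z7-(135+45t)\z3\z4\big]\ep^4+{\cal O}(\ep^5),\label{J}\\
\Omega={}&1-\tfrac{8+12v}{3}\,\z3\ep^3-\tfrac{7+12v}{2}\,\z4\ep^4-\tfrac{32+80v+20v^2}{5}\,\z5\ep^5+{\cal O}(\ep^6).\label{Om}
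\end{align}

To the same accuracy the beta function is \cite{PMP,Grozin}
\begin{equation}
\beta=b+\kappa\sum_{r\ge0}B_r\,b^{r+2},\qquad
B_r=\frac{3(-1)^r}{r+1}\,[\ep^r]F(\ep,0)=3,\ \tfrac{11}{4},\ -\tfrac{77}{36},\ \dots
\end{equation}
The symbol $[\ep^r]$ extracts the coefficient of $\ep^r$. Integrating the renormalization group equation for the coupling gives
\begin{equation}\label{Z}
\beta_0\,a_0\,\mu^{-2\ep}=\ep\,x\,(1+\kappa Z_1),\qquad x=\frac{b}{b+\ep},\qquad
Z_1=\sum_{m\ge2}\frac{z_m\,b^m}{\ep^{m-1}},
\end{equation}
with
\begin{equation}
z_m=-\frac1m\sum_{r=0}^{m-2}(-1)^{m-r}(m-r-1)\,B_r\,\ep^r .
\end{equation}
In particular $z_2=-\frac32$, $z_3=2-\frac{11}{12}\ep$ and $z_4=-\frac94+\frac{11}{8}\ep+\frac{77}{144}\ep^2$.

\subsection{The soft constant}

Inserting Eq.~(\ref{Pi}) in Eq.~(\ref{charge}) we find
\begin{equation}
\alpha=\frac{\ep}{\beta_0D}\sum_{j\ge1}y^j\bigg[1+3\ep\kappa\sum_{l=2}^{j-1}\frac{j-l}{l}\,F(\ep,l\ep)\bigg].
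\end{equation}
For $q^2=\nu^2=\mu^2$, Eq.~(\ref{Z}) gives $y=D\,x\,(1+\kappa Z_1)$. At $\chi=0$, Eq.~(\ref{bare}) thus becomes
\begin{equation}
\ln S_{\rm bare}=\frac{4C_R}{\beta_0}\sum_{j\ge1}x^j
\bigg[\frac{U_j}{j^2\ep}+\kappa\Big(\frac{U_j\,Z_1}{j\ep}+\frac{3W_j}{j^2}\Big)+{\cal O}(\kappa^2)\bigg],
\end{equation}
where
\begin{equation}\label{UW}
U_j=D^{j-1}K(\ep,j\ep),\qquad
W_j=D^{j-3}K(\ep,j\ep)\,e^{-\z2\ep^2}\sum_{l=2}^{j-1}\frac{j-l}{l}\,\varphi_l .
\end{equation}
Both are regular at $\ep=0$. Now use $x^j=\sum_nA_{nj}\,(b/\ep)^n$, with $A_{nj}=(-1)^{n-j}\binom{n-1}{j-1}$, and take the finite part. For every $n$ the result is
\begin{equation}\label{master}
c_n=4C_R\bigg\{\beta_0^{n-1}\,[\ep^{n+1}]\sum_{j=1}^nA_{nj}\frac{U_j}{j^2}
+C_F\,\beta_0^{n-2}\,[\ep^n]\,T_n+{\cal O}(C_F^2)\bigg\},
\end{equation}
\begin{equation}\label{Tn}
T_n=3\sum_{j=3}^nA_{nj}\frac{W_j}{j^2}+\sum_{m=2}^{n-1}z_m\sum_{j=1}^{n-m}A_{n-m,j}\frac{U_j}{j} .
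\end{equation}
The first term of Eq.~(\ref{master}) is the known bubble-chain contribution \cite{BB}. The second is the new tower $C_RC_Fn_f^{\,n-2}$.

The same formula gives $-\gamma^r_n$ if we replace $U_j\to jU_j$ and $W_j\to jW_j$ and extract one power of $\ep$ less. We denote the modified $T_n$ by $T_n'$.

\section{N$^4$LO}\label{n4lo}

Define $\cE(e_2,e_3,e_4,e_5)=\exp\sum_{k=2}^5e_k\z k\ep^k/k$. Through ${\cal O}(\ep^5)$, Eq.~(\ref{UW}) gives
\begin{align}
U_1&=\cE(1,1,1,1), & 2W_3&=\varphi_2\,\cE(3,35,65,275),\nn\\
U_2&=R\,\cE(2,2,2,2), & W_4&=R\,(\varphi_2+\tfrac13\varphi_3)\,\cE(4,84,162,1236),\nn\\
U_3&=R^2\,\cE(3,21,39,213), & 12W_5&=R^2\,(18\varphi_2+8\varphi_3+3\varphi_4)\,\cE(5,175,343,4087),\nn\\
U_4&=R^3\,\cE(4,70,136,1174). \label{explicit}
\end{align}
From Eqs.~(\ref{phi})--(\ref{Om}), keeping one extra order for the next section,
\begin{align}
\varphi_2={}&1+\big(\tfrac{55}{6}-8\z3\big)\ep+\big(\tfrac{1711}{36}-\tfrac{76}{3}\z3-12\z4\big)\ep^2
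+\big(\tfrac{42727}{216}-\tfrac{788}{9}\z3-38\z4-56\z5\big)\ep^3\nn\\
&+\big(\tfrac{951775}{1296}-\tfrac{8128}{27}\z3-\tfrac{785}{6}\z4-\tfrac{532}{3}\z5-120\z6+\tfrac{184}{3}\z3^2\big)\ep^4\nn\\
&+\big(\tfrac{19803223}{7776}-\tfrac{81848}{81}\z3-\tfrac{16091}{36}\z4-\tfrac{26668}{45}\z5-380\z6+\tfrac{1748}{9}\z3^2-392\z7+180\z3\z4\big)\ep^5,\\[2mm]
\varphi_3={}&1+(13-12\z3)\ep+\big(\tfrac{1175}{12}-56\z3-18\z4\big)\ep^2
+\big(\tfrac{10589}{18}-262\z3-84\z4-204\z5\big)\ep^3\nn\\
&+\big(\tfrac{1349297}{432}-\tfrac{10661}{9}\z3-\tfrac{785}{2}\z4-952\z5-480\z6+212\z3^2\big)\ep^4\nn\\
&+\big(\tfrac{19896271}{1296}-\tfrac{291125}{54}\z3-\tfrac{5311}{3}\z4-\tfrac{63706}{15}\z5-2240\z6+\tfrac{2968}{3}\z3^2-2826\z7+630\z3\z4\big)\ep^5 .
\end{align}
The products are reduced with $\z2^2=\frac52\z4$ and $\z2\z4=\frac74\z6$. One has
\begin{equation}
U_1=1+\tfrac12\z2\ep^2+\tfrac13\z3\ep^3+\tfrac{9}{16}\z4\ep^4+\big(\tfrac15\z5+\tfrac16\z2\z3\big)\ep^5+\dots,
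\end{equation}
and the other coefficients of $\ep^4$ are collected in table \ref{t4}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccccc}
 & $U_2$ & $U_3$ & $2W_3$ & $W_4$ & $12W_5$\\ \hline
$1$ & $976/81$ & $4376/81$ & $951775/1296$ & $5403341/1944$ & $173621215/1296$\\
$\z2$ & $28/9$ & $27/2$ & $1711/24$ & $5768/27$ & $69275/8$\\
$\z3$ & $10/9$ & $70/3$ & $-10481/54$ & $-20437/27$ & $-643225/18$\\
$\z4$ & $7/4$ & $201/16$ & $-5365/48$ & $-367$ & $-244483/16$\\
$\z5$ & & & $-532/3$ & $-2104/3$ & $-34200$\\
$\z2\z3$ & & & $-38$ & $-128$ & $-5400$\\
$\z6$ & & & $-303/2$ & $-343$ & $-11610$\\
$\z3^2$ & & & $-32$ & $-204$ & $-12432$
\end{tabular}
\caption{Coefficients of $\ep^4$ in the functions of Eq.~(\ref{explicit}).}\label{t4}
\end{table}

\subsection{The $C_RC_Fn_f^2$ term}

At four loops Eq.~(\ref{Tn}) reads
\begin{equation}\label{T4}
T_4=\big(\tfrac72-\tfrac{11}{12}\ep\big)U_1-\tfrac34U_2-W_3+\tfrac{3}{16}W_4 .
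\end{equation}
Its $\ep^4$ coefficient follows from table \ref{t4}. Multiplying by $4\beta_0^2=\frac{16}{9}n_f^2$ we arrive at our main result,
\begin{equation}\label{c4}
\boxed{
\begin{aligned}
c_4\big|_{C_RC_Fn_f^2}={}&\frac{1502545}{5832}+\frac{299}{81}\z2-\frac{19879}{243}\z3-\frac{589}{27}\z4-\frac{2056}{27}\z5\\
&-\frac{80}{9}\z2\z3+\frac{61}{3}\z6-\frac{356}{9}\z3^2\;\simeq\;8.758 .
\end{aligned}}
\end{equation}
In an abelian gauge theory this is the entire $n_f^2$ part of the four-loop constant. For reference, the first term of Eq.~(\ref{master}) gives
\begin{equation}
c_4\big|_{C_Rn_f^3}=-\tfrac{10328}{6561}-\tfrac{4}{81}\z2-\tfrac{1820}{243}\z3-\tfrac{40}{81}\z4-\tfrac{92}{135}\z5+\tfrac{8}{27}\z2\z3\simeq-11.31 .
\end{equation}

\subsection{Checks}\label{checks}

At three loops $T_3=-\frac32U_1+\frac13W_3$, and Eq.~(\ref{master}) yields
\begin{equation}
c_3\big|_{C_RC_Fn_f}=-\tfrac{42727}{486}-\tfrac{55}{9}\z2+\tfrac{2840}{81}\z3+\tfrac{152}{9}\z4+\tfrac{224}{9}\z5+\tfrac{16}{3}\z2\z3 .
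\end{equation}
This agrees with the diagrammatic result \cite{LMSZ,LZ}.

At four loops $T_4'=(\frac72-\frac{11}{12}\ep)U_1-\frac32U_2-3W_3+\frac34W_4$. Its $\ep^3$ coefficient gives
\begin{equation}
2\gamma_4^r\big|_{C_RC_Fn_f^2}=-\tfrac{110059}{243}+\tfrac{6928}{27}\z3+\tfrac{160}{3}\z4+32\z5 .
\end{equation}
This is the corresponding term in Eq.~(9) of \cite{DMVr}, where the anomalous dimension is normalized to twice ours. That result was obtained by a different route (see also \cite{MZZ}). It tests the functions of Eq.~(\ref{T4}) one order in $\ep$ below the order used in Eq.~(\ref{c4}).

A third check concerns $c_n$ itself. The $\varphi_l$ do not contain $\z2$, and both $U_j$ and $W_j$ depend on it through $\exp(\z2\,\ep u/2)$ with $u=j\ep$. The term linear in $\z2$ therefore amounts to inserting $\frac12\z2\,\ep u$ in the bare sum. This selects the simple pole of $\partial_L\ln S_{\rm bare}$, which by Eq.~(\ref{rg}) is $\Gamma_n/n$ at order $a_s^n$. So the coefficients of $\z2$, $\z2\z3$ and $\z2\z5$ in $c_n$ must equal those of $1$, $\z3$ and $\z5$ in $\Gamma_n/2n$. The known value \cite{Grozin}
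\begin{equation}
\Gamma_4\big|_{C_RC_Fn_f^2}=\tfrac{2392}{81}-\tfrac{640}{9}\z3+32\z4
\end{equation}
confirms this for Eq.~(\ref{c4}).

\subsection{The $C_RC_F^2n_f$ term}\label{quenched}

This structure comes from the three-loop vacuum polarization with a single quark loop. By Eq.~(\ref{beta}) we can write
\begin{equation}
d_4\big|_{C_F^2n_f}=g^3\Big(\frac{1}{3\ep}+p_0+p_1\ep+p_2\ep^2+\dots\Big),\qquad
a_0\,\mu^{-2\ep}\big|_{C_F^2n_f}=-\frac{a_s^4}{3\ep},
\end{equation}
where $p_0=\frac{143}{9}+\frac{148}{3}\z3-80\z5$ \cite{BCKR}. Only $j=1$ and $j=4$ contribute to Eq.~(\ref{bare}). Since $g^3K(\ep,4\ep)=1+2\z2\ep^2+\frac{70}{3}\z3\ep^3+\dots$, we get
\begin{equation}\label{p2}
\gamma_4^r\big|_{C_RC_F^2n_f}=-p_1,\qquad
c_4\big|_{C_RC_F^2n_f}=\tfrac14\,p_2+\tfrac12\,\z2\,p_0+\tfrac32\,\z3 .
\end{equation}
The first relation fixes $p_1$. We use Eq.~(9) of \cite{DMVr}, with the analytic value \cite{GMSY}
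\[
32+162\z2-308\z3-204\z4-\tfrac{256}{3}\z2\z3+912\z5+224\z3^2-\tfrac{6434}{9}\z6\simeq80.78
\]
for the coefficient $b^4_{q,n_fC_F^3}$ that appears there. This gives
\begin{equation}\label{p1}
p_1=\tfrac{21037}{108}+\tfrac{4424}{9}\z3+74\z4-\tfrac{1600}{3}\z5-80\z3^2-200\z6 .
\end{equation}

We have not computed $p_2$, but part of it follows from two known properties of massless three-loop propagators divided by $g^3$ \cite{Broad99,BC}. First, their $\ep^2$ terms have weight at most seven. Second, to this order they depend on even zeta values only through
\begin{equation}
\hat\zeta_3=\z3+\tfrac32\ep\z4-\tfrac52\ep^3\z6,\qquad \hat\zeta_5=\z5+\tfrac52\ep\z6 .
\end{equation}
The $\z4$ and $\z6$ terms of $p_1$ follow from $p_0$ in just this way. In turn, Eq.~(\ref{p1}) implies that $p_2$ contains $\frac{2212}{3}\z4-\frac{4000}{3}\z6-240\z3\z4$. Hence
\begin{equation}\label{c4q}
c_4\big|_{C_RC_F^2n_f}=\tfrac{143}{18}\z2+\tfrac{553}{3}\z4+\tfrac{74}{3}\z2\z3-\tfrac{1000}{3}\z6-40\z2\z5-60\z3\z4+\Delta .
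\end{equation}
The remainder $\Delta$ is a rational combination of $1$, $\z3$, $\z5$, $\z3^2$ and $\z7$, which we leave undetermined. By Eq.~(\ref{p2}) it requires only a three-loop two-point function, and no phase-space integral.

\section{N$^5$LO}\label{n5lo}

At five loops Eq.~(\ref{Tn}) becomes
\begin{equation}
T_5=\big(-\tfrac{23}{4}+\tfrac{55}{24}\ep+\tfrac{77}{144}\ep^2\big)U_1+\big(\tfrac52-\tfrac{11}{24}\ep\big)U_2-\tfrac12U_3+2W_3-\tfrac34W_4+\tfrac{3}{25}W_5 .
\end{equation}
The only new ingredient is
\begin{align}
\varphi_4={}&1+\big(\tfrac{101}{6}-16\z3\big)\ep+\big(\tfrac{5987}{36}-\tfrac{296}{3}\z3-24\z4\big)\ep^2
+\big(\tfrac{282365}{216}-\tfrac{5224}{9}\z3-148\z4-512\z5\big)\ep^3\nn\\
&+\big(\tfrac{11720723}{1296}-\tfrac{88076}{27}\z3-\tfrac{5221}{6}\z4-\tfrac{9472}{3}\z5-1240\z6+\tfrac{1568}{3}\z3^2\big)\ep^4\nn\\
&+\big(\tfrac{448653341}{7776}-\tfrac{1515046}{81}\z3-\tfrac{175849}{36}\z4-\tfrac{797728}{45}\z5-\tfrac{22940}{3}\z6\nn\\
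&\qquad+\tfrac{29008}{9}\z3^2-12024\z7+1560\z3\z4\big)\ep^5 .
\end{align}
The coefficients of $\ep^5$ are listed in table \ref{t5}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccccc}
 & $U_2$ & $U_3$ & $2W_3$ & $W_4$ & $12W_5$\\ \hline
$1$ & $5840/243$ & $10208/81$ & $19803223/7776$ & $292308847/23328$ & $1913651735/2592$\\
$\z2$ & $164/27$ & $304/9$ & $42727/144$ & $374293/324$ & $24670345/432$\\
$\z3$ & $56/27$ & $63$ & $-147737/324$ & $-313063/162$ & $-355805/4$\\
$\z4$ & $35/12$ & $335/8$ & $-78403/288$ & $-2145/2$ & $-4883615/96$\\
$\z5$ & $2/5$ & $213/5$ & $-24193/45$ & $-43334/15$ & $-179305$\\
$\z2\z3$ & $2/3$ & $21/2$ & $-683/6$ & $-4468/9$ & $-154705/6$\\
$\z6$ & & & $-1919/4$ & $-5788/3$ & $-94275$\\
$\z3^2$ & & & $-304/3$ & $-1048$ & $-90360$\\
$\z7$ & & & $-392$ & $-1334$ & $-65736$\\
$\z3\z4$ & & & $-225/2$ & $-660$ & $-39186$\\
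$\z2\z5$ & & & $-84$ & $-248$ & $-10440$
\end{tabular}
\caption{Coefficients of $\ep^5$ in the functions of Eq.~(\ref{explicit}).}\label{t5}
\end{table}

With $4\beta_0^3=-\frac{32}{27}n_f^3$ we find
\begin{align}
c_5\big|_{C_RC_Fn_f^3}={}&-\tfrac{40698353}{65610}+\tfrac{15211}{7290}\z2-\tfrac{1000888}{10935}\z3-\tfrac{14794}{1215}\z4+\tfrac{267008}{1215}\z5+\tfrac{1864}{405}\z2\z3\nn\\
&-\tfrac{784}{27}\z6+\tfrac{105088}{405}\z3^2+\tfrac{39088}{675}\z7+\tfrac{832}{75}\z3\z4+\tfrac{128}{45}\z2\z5\;\simeq\;-80.04 .\label{c5}
\end{align}
The terms with $\z2$, $\z2\z3$ and $\z2\z5$ pass the third check of section \ref{checks}. For this we use the five-loop result in Eq.~(4.13) of \cite{Grozin},
\begin{equation}
\Gamma_5\big|_{C_RC_Fn_f^3}=\tfrac{32}{27}\big(\tfrac{15211}{864}+\tfrac{233}{6}\z3-60\z4+24\z5\big).
\end{equation}

The logarithmic terms at this order also require the five-loop soft anomalous dimension. From $[\ep^4]T_5'$ and Eq.~(\ref{gs}) we obtain
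\begin{align}
\gamma_5^r\big|_{C_RC_Fn_f^3}={}&\tfrac{2782175}{4374}-\tfrac{36728}{243}\z3-\tfrac{1864}{135}\z4-\tfrac{1472}{9}\z5-\tfrac{64}{9}\z6-\tfrac{5632}{45}\z3^2,\\[1mm]
\gamma_5^s\big|_{C_RC_Fn_f^3}={}&-\tfrac{265187}{4374}-\tfrac{2600}{243}\z2+\tfrac{33800}{729}\z3+\tfrac{13288}{405}\z4+\tfrac{3200}{81}\z5\nn\\
&+\tfrac{640}{27}\z2\z3-\tfrac{184}{3}\z6-\tfrac{2656}{135}\z3^2 .
\end{align}

\section{The $\delta(1-z)$ term and the transverse momentum}\label{zspace}

Several related quantities differ from $c$ by a factor $1+u^2P(u)$ inside the sum of Eq.~(\ref{bare}), with $P$ regular at $u=0$. The extra term has no $1/u^2$. In it, $u$ acts as $-d/d\ln\nu^2$ on the finite charge $\alpha(\nu^2)$, so we may set $\ep=0$. The constant is then shifted by
\begin{equation}\label{shift}
4C_R\,P(\cD)\,w(a_s),\qquad w=K(0,\cD)\,\alpha=\big(1+\tfrac23\z3\cD^3+\dots\big)\alpha .
\end{equation}
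Here $\alpha$ is the four-dimensional invariant charge at $q^2=\mu^2$ \cite{BCKR,Grozin},
\begin{align}
\alpha={}&a_s-\tfrac{10}{9}n_f\,a_s^2+\big[\tfrac{100}{81}n_f^2+\big(8\z3-\tfrac{55}{6}\big)C_Fn_f\big]a_s^3\nn\\
&+\big[-\tfrac{1000}{729}n_f^3+\big(\tfrac{7001}{162}-\tfrac{104}{3}\z3\big)C_Fn_f^2+p_0\,C_F^2n_f\big]a_s^4+\dots
\end{align}
The shifts do not involve $p_2$, so we know them for all three abelian structures. Let $w_k$ be the coefficient of $a_s^4$ in $\cD^kw$. From Eq.~(\ref{beta}),
\begin{align}
w_0&=p_0\,C_F^2n_f+\big(\tfrac{7001}{162}-\tfrac{104}{3}\z3\big)C_Fn_f^2-\big(\tfrac{1000}{729}+\tfrac{32}{27}\z3\big)n_f^3,\nn\\
w_1&=C_F^2n_f+(24-16\z3)\,C_Fn_f^2-\tfrac{200}{81}n_f^3,\nn\\
w_2&=\tfrac{20}{3}C_Fn_f^2-\tfrac{80}{27}n_f^3,\qquad\qquad w_3=-\tfrac{16}{9}n_f^3 .
\end{align}

\paragraph{$z$ space.}
At large $N$, $N^{2u}$ is the Mellin transform of $(1-z)^{-1-2u}/\Gamma(-2u)$. The coefficient of $\delta(1-z)$ in this distribution is $1/\Gamma(1-2u)$. Let $s_n$ be the part linear in $C_R$ of the $\delta(1-z)$ term of $S$ at $\mu=Q$. It follows from Eq.~(\ref{shift}) with $1+u^2P=e^{2\gamma_Eu}/\Gamma(1-2u)$:
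\begin{equation}
s_4=c_4+4C_R\big[-2\z2w_0-\tfrac83\z3w_1+\z4w_2+\big(\tfrac{16}{3}\z2\z3-\tfrac{32}{5}\z5\big)w_3\big].
\end{equation}
In particular,
\begin{align}
s_4\big|_{C_RC_Fn_f^2}={}&\tfrac{1502545}{5832}-\tfrac{9235}{27}\z2-\tfrac{82087}{243}\z3+\tfrac{131}{27}\z4-\tfrac{2056}{27}\z5\nn\\
&+\tfrac{2416}{9}\z2\z3+\tfrac{61}{3}\z6+\tfrac{1180}{9}\z3^2\;\simeq\;-43.83 .
\end{align}
The abelian terms of $S$ with higher powers of $C_R$ are fixed by lower orders.

\paragraph{Dependence on $b_T$.}
The series for the hypergeometric function in Eq.~(\ref{bare}) can be written as
\begin{equation}
{}_2F_1=1+u^2\sum_{p\ge1}\frac{\chi^p}{p\,(p-u)}\prod_{i=1}^{p-1}\Big(1-\frac ui\Big)=1+u^2\sum_{k\ge0}u^kh_k(\chi).
\end{equation}
The $h_k$ are harmonic polylogarithms,
\begin{gather}
h_0=H_2,\qquad h_1=H_3-H_{2,1},\qquad h_2=H_4-H_{3,1}+H_{2,1,1},\nn\\
h_3=H_5-H_{4,1}+H_{3,1,1}-H_{2,1,1,1}.
\end{gather}
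The abelian four-loop term of the fully differential soft function at $\mu=\nu$ is therefore
\begin{equation}\label{FD}
\ln S\big|_{a_s^4}=c_4+4C_R\sum_{k=0}^3w_k\,h_k(\chi).
\end{equation}
At three loops the same formula reproduces the $C_Fn_f$ and $n_f^2$ terms in Eq.~(8) of \cite{LZ}.

\paragraph{The $q_T$ soft function.}
The soft function for $q_T$ resummation, with the exponential regulator, is the limit $\chi\to-\infty$ \cite{LZ}. Up to power corrections,
\begin{equation}
{}_2F_1\to(-\chi)^u\Big[1-u\ln(-\chi)-\sum_{k\ge2}\z k\,u^k\Big].
\end{equation}
The prefactor replaces $\nu$ by $2e^{-\gamma_E}/b_T$. At this value of $\mu$ we have $\ln S=c^\perp+\gamma^r\ln(-\chi)$, which identifies $\gamma^r$ of Eq.~(\ref{gs}) as the rapidity anomalous dimension. The constant is
\begin{equation}
c_4^\perp=c_4-4C_R\,\big(\z2w_0+\z3w_1+\z4w_2+\z5w_3\big).
\end{equation}
The three-loop version of this relation agrees with \cite{LZ}. At four loops we get
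\begin{align}
c_4^\perp\big|_{C_RC_Fn_f^2}={}&\tfrac{1502545}{5832}-\tfrac{13703}{81}\z2-\tfrac{43207}{243}\z3-\tfrac{1309}{27}\z4-\tfrac{2056}{27}\z5\nn\\
&+\tfrac{1168}{9}\z2\z3+\tfrac{61}{3}\z6+\tfrac{220}{9}\z3^2\;\simeq\;-53.19 .
\end{align}

\section{Threshold resummation}\label{resum}

In the resummed cross section the terms that are constant at large $N$ are collected in a coefficient $\tilde C$. We set $\mu=Q$ and normalize the Sudakov exponent to vanish at $\ln\bar N=0$. Eqs.~(\ref{fact}) and (\ref{rg}) then give, for any colourless final state,
\begin{equation}
\ln\tilde C=\ln\cH(a_s,1)+\sum_{n\ge1}c_n\,a_s^n .
\end{equation}
Up to conventions, the terms with $n\le2$ are those of \cite{dFM} and the term with $n=3$ is that of \cite{Catani14}.

For a process initiated by quarks, Eq.~(\ref{c4}) is the only four-loop soft input to the $C_F^2n_f^2$ term of $\tilde C$. For a process initiated by gluons the same holds for the $C_AC_Fn_f^2$ term. The four-loop hard functions of Drell-Yan and Higgs production are known \cite{FF4}. These two terms of the N$^4$LO coefficient, and of the soft-virtual cross section, are therefore now determined.

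\section{Conclusions}\label{conc}

We have extended the universal soft-virtual cross section for colourless final states beyond N$^3$LO in the abelian sector. Eq.~(\ref{master}) gives the $C_RC_Fn_f^{\,n-2}$ term of the soft constant at any order, and Eqs.~(\ref{c4}) and (\ref{c5}) are its values at four and five loops. The formalism reproduces the abelian three-loop soft function and the corresponding terms of the four-loop rapidity anomalous dimension and of the four- and five-loop cusp anomalous dimension. It also gives the complete abelian transverse-momentum dependence at four loops, Eq.~(\ref{FD}).

The N$^4$LO coefficient of $\delta(1-z)$ remains incomplete. Two ingredients are missing:
\begin{enumerate}
\item The five rational numbers in the remainder $\Delta$ of Eq.~(\ref{c4q}). They follow from the ${\cal O}(\ep^2)$ term of the quenched three-loop vacuum polarization.
\item The six colour structures that contain $C_A$ or a quartic Casimir. They involve webs with more than two attachments to the Wilson lines, which the present method does not reach.
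\end{enumerate}
The second group need not be small compared with the terms computed here, so we draw no phenomenological conclusions. Our results sum all cuts of the diagrams concerned, and so provide exact values against which the direct N$^4$LO calculation \cite{Banik} can be tested.

\begin{thebibliography}{99}
\small
\bibitem{dFM} D.~de Florian and J.~Mazzitelli, JHEP 12 (2012) 088 [arXiv:1209.0673].
\bibitem{N3LO} C.~Anastasiou et al., arXiv:1403.4616; T.~Ahmed, M.~Mahakhud, N.~Rana and V.~Ravindran, arXiv:1404.0366.
\bibitem{LMSZ} Y.~Li, A.~von Manteuffel, R.~M.~Schabinger and H.~X.~Zhu, arXiv:1412.2771.
\bibitem{Catani14} S.~Catani, L.~Cieri, D.~de Florian, G.~Ferrera and M.~Grazzini, arXiv:1405.4827.
\bibitem{FF4} R.~N.~Lee, A.~von Manteuffel, R.~M.~Schabinger, A.~V.~Smirnov, V.~A.~Smirnov and M.~Steinhauser, arXiv:2202.04660.
\bibitem{DMVogt} G.~Das, S.~Moch and A.~Vogt, arXiv:1912.12920; arXiv:2004.00563.
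\bibitem{DMV} C.~Duhr, B.~Mistlberger and G.~Vita, arXiv:2205.04493.
\bibitem{MV26} S.~Moch and A.~Vogt, arXiv:2605.03889.
\bibitem{Banik} S.~Banik, X.~Guan, B.~Mistlberger, M.~S.~Ruf and A.~Suresh, arXiv:2612.02566.
\bibitem{BB} M.~Beneke and V.~M.~Braun, Nucl. Phys. B454 (1995) 253 [hep-ph/9506452].
\bibitem{FG} S.~Friot and G.~Grunberg, arXiv:0706.1206.
\bibitem{CdFDGM} S.~Catani, D.~de Florian, S.~Devoto, M.~Grazzini and J.~Mazzitelli, arXiv:2309.11584.
\bibitem{GHKM} A.~Grozin, J.~M.~Henn, G.~P.~Korchemsky and P.~Marquard, JHEP 01 (2016) 140 [arXiv:1510.07803].
\bibitem{Grozin} A.~Grozin, arXiv:1605.03886.
\bibitem{SCT} G.~Sterman, Nucl. Phys. B281 (1987) 310; S.~Catani and L.~Trentadue, Nucl. Phys. B327 (1989) 323.
\bibitem{KM} G.~P.~Korchemsky and G.~Marchesini, Phys. Lett. B313 (1993) 433.
\bibitem{LZ} Y.~Li and H.~X.~Zhu, Phys. Rev. Lett. 118 (2017) 022004 [arXiv:1604.01404].
\bibitem{LMP} Y.~Li, S.~Mantry and F.~Petriello, arXiv:1105.5171.
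\bibitem{exp} J.~G.~M.~Gatheral, Phys. Lett. B133 (1983) 90; J.~Frenkel and J.~C.~Taylor, Nucl. Phys. B246 (1984) 231.
\bibitem{PMP} A.~Palanques-Mestre and P.~Pascual, Commun. Math. Phys. 95 (1984) 277.
\bibitem{Broad93} D.~J.~Broadhurst, Z. Phys. C58 (1993) 339.
\bibitem{Kazakov} D.~I.~Kazakov, Theor. Math. Phys. 58 (1984) 223; 62 (1985) 84. For a review see A.~G.~Grozin, arXiv:1206.2572.
\bibitem{DMVr} C.~Duhr, B.~Mistlberger and G.~Vita, arXiv:2205.02242.
\bibitem{MZZ} I.~Moult, H.~X.~Zhu and Y.~J.~Zhu, arXiv:2205.02249.
\bibitem{BCKR} P.~A.~Baikov, K.~G.~Chetyrkin, J.~H.~K\"uhn and J.~Rittinger, JHEP 07 (2012) 017 [arXiv:1206.1284].
\bibitem{GMSY} T.~Gehrmann, A.~von Manteuffel, V.~Sotnikov and T.-Z.~Yang, arXiv:2310.12240.
\bibitem{Broad99} D.~J.~Broadhurst, hep-th/9909185.
\bibitem{BC} P.~A.~Baikov and K.~G.~Chetyrkin, arXiv:1004.1153; arXiv:1908.03012.
\end{thebibliography}

\end{document}
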